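\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\hP}{\hat{\Phi}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[A Midpoint Proof of the Corrector Theorem]{A Midpoint Proof of the Corrector Theorem for the $p_{\epsilon}(x)$-Laplacian with Rough Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{p-laplacian, power-law, homogenization, correctors, uniform convexity, layered media, dispersed media}
\subjclass[2020]{Primary 35B27; Secondary 35J92, 49J45, 74Q05}

\begin{abstract}
We give a short proof of the corrector theorem of Jimenez and Lipton for periodic composites of two power-law materials with different exponents. Clarkson's inequality is applied to the gradient field and its corrector, and the energy of their midpoint is bounded from below by averaging over period cells. The proof needs no estimates on the dependence of the cell field on the applied field, no higher integrability and no two-scale compactness. In Lipschitz domains it covers every measurable arrangement of the two materials.
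\end{abstract}

\maketitle

\section{Introduction}

This article concerns the gradient fields in a periodic mixture of two power-law materials. Let $\chi_1$ and $\chi_2=1-\chi_1$ be the indicator functions of the materials, with period cell $Y=(0,1)^n$. The flux produced by a gradient $\xi$ is
\[
A(y,\xi)=\sum_{i=1}^2\chi_i(y)\sigma_i|\xi|^{p_i-2}\xi,\qquad \sigma_i>0,\quad 2\le p_1\le p_2<\infty .
\]
Laws of this type describe plastic solids and nonlinear dielectrics. Given a bounded open set $\Omega\subset\R^n$ and a load $f\in W^{-1,q_2}(\Omega)$, where $1/p_1+1/q_2=1$, the potential solves
\begin{equation}\label{pde}
-\operatorname{div}A(x/\e,\nabla u_\e)=f\ \text{ in }\Omega,\qquad u_\e\in W_0^{1,p_1}(\Omega).
\end{equation}
Homogenization theory \cite{Zhikov,JKO} identifies the weak limit $u$ of $u_\e$ as the solution of
\begin{equation}\label{hompde}
-\operatorname{div}b(\nabla u)=f\ \text{ in }\Omega,\qquad u\in W_0^{1,p_1}(\Omega),
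\end{equation}
with $b$ determined by a problem on $Y$.

The weak limit does not show how large the field is inside each material. For that one needs a corrector, that is, a field $P_\e$ computed from $u$ and the cell problem that approximates $\nabla u_\e$ in norm. Jimenez and Lipton \cite[Theorem~2.6]{JL} gave such a theorem for dispersions of inclusions and for layers, with convergence in $L^{p_i}$ inside material $i$. Their proof expands the monotonicity inequality into four integrals and finds the limit of each. It relies on H\"older estimates for $b$ and for the cell fields, approximation by simple functions, weak $L^1$ compactness of products, and the claim that $u\in W_0^{1,p_2}(\Omega)$.

Our proof compares three energies. The energy of $\nabla u_\e$ tends to the homogenized energy. The energy of $P_\e$ is at most the homogenized energy, by Jensen's inequality. The energy of the midpoint $\frac12(\nabla u_\e+P_\e)$ is, in the limit, at least the homogenized energy. Clarkson's inequality then forces $\nabla u_\e-P_\e$ to zero. The only step that takes work is the bound for the midpoint, which is not a gradient; this is Lemma~\ref{lower}. Convergence of the minimum energies is quoted in \cite{JL} from \cite{JKO}, and we prove it as well, so that no result of homogenization theory is assumed.

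Doing without higher integrability has two further benefits. The theorem extends to arbitrary microstructures, including a host with the smaller exponent, a case left aside in \cite{JL}. The argument also repairs the layered case, where the growth estimate behind $u\in W_0^{1,p_2}(\Omega)$ does not hold; see Remark~\ref{gap}.

The corrector used here and the four-term method are due to Dal Maso and Defranceschi \cite{DD}, who treated monotone operators with a single exponent. Jimenez \cite{J} adapted the method to exponents below two. A second route to correctors is two-scale convergence \cite{Ng,Al} or unfolding \cite{CDG}, developed for oscillating exponents by Zhikov and Pastukhova \cite{ZP19}. There one extracts a two-scale limit, identifies it, and proves strong two-scale convergence. For a single exponent this is done by Dang, Gorb and Jim\'enez Bola\~nos \cite{DGJ}. Through a result of Visintin \cite{Vi} it gives a corrector in which the local average is taken after solving the cell problem. To reach $P_\e$, where the average is taken first, one must still interchange the two operations. The midpoint argument treats $P_\e$ directly and omits these steps.

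The ingredients are classical. Passing from the energy of a midpoint to strong convergence is the usual use of uniform convexity \cite{Cl}; see \cite{ZP14} for its role in $\Gamma$-convergence. Averaging over periods with Jensen's inequality is the standard reduction of convex homogenization to one cell \cite{Ma,Mu}, and our integration by parts is the one that underlies two-scale compactness. Our proof of energy convergence uses truncated cell solutions, as in \cite{DG,RS}, and the boundary approximation of \cite[Chapter~X]{ET}. What we add is the observation that the lower bound applies to the midpoint, and that this alone yields the corrector theorem.

Section~\ref{statement} sets up the problem and states the results. Section~\ref{properties} collects properties of the homogenized Lagrangian, and Section~\ref{lemmas} gives two lemmas on the energy. The results are proved in Section~\ref{proofs}. Section~\ref{sharp}, which is not used in the proofs, shows that the hypothesis of the corrector theorem is necessary.

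\section{Statement of the Problem and Main Results}\label{statement}

\subsection{Notation}
The function $\chi_1$ is measurable and $Y$-periodic. We put $\chi_i^\e(x)=\chi_i(x/\e)$ and $\theta_i=\int_Y\chi_i$, and assume $\theta_1,\theta_2>0$. The composite is a \emph{dispersion} if material one meets the unit cell in an open set whose closure lies in $Y$. It is \emph{layered} if, within $Y$, material one is a slab $\{\alpha<y_n<\beta\}$; in that case we write $\xi=(\xi',\xi_n)$. Functions on $\Omega$ are extended by zero to $\R^n$.

The Lagrangian associated with $A$ is
\[
\Phi(y,\xi)=\sum_{i=1}^2\chi_i(y)\frac{\sigma_i}{p_i}|\xi|^{p_i}.
\]
For a field $Z$ on $\R^n$, $\Phi_\e(Z)$ denotes the function $x\mapsto\Phi(x/\e,Z(x))$. For a field $F$ on $Y$ we set $I(F)=\int_Y\Phi(y,F(y))\,dy$. Let $\G$ be the space of gradients of $Y$-periodic functions in $W^{1,1}_{loc}(\R^n)$. Its elements have mean zero, and by Poincar\'e's inequality it is closed in $L^1(Y;\R^n)$. The homogenized Lagrangian is
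\begin{equation}\label{cell}
\hP(\xi)=\min\{I(F):F\in\xi+\G\}.
\end{equation}
The minimizer is the cell field $P(y,\xi)=\xi+\nabla\upsilon_\xi(y)$, written $p(y,\xi)$ in \cite{JL}. It belongs to $L^{p_1}(Y;\R^n)$, and $P(y,0)=0$. The homogenized flux is $b(\xi)=\int_YA(y,P(y,\xi))\,dy$.

\subsection{Dirichlet Boundary Value Problem}
As in \cite[Section~4]{JL}, problems \eqref{pde} and \eqref{hompde} are understood as Euler equations. Thus $u_\e$ and $u$ are the minimizers over $W_0^{1,p_1}(\Omega)$ of
\[
J_\e(v)=\int_\Omega\Phi_\e(\nabla v)\,dx-\langle f,v\rangle,\qquad
J(v)=\int_\Omega\hP(\nabla v)\,dx-\langle f,v\rangle .
\]
Write $E_\e=J_\e(u_\e)$ and $E=J(u)$. Part (b) of the next theorem is known; see \cite{JKO}.

\begin{theorem}[Homogenization Theorem]\label{hom}
We have $E_\e\to E$ as $\e\to0$ in each of the following cases:
\begin{enumerate}
\item[(a)] the composite is a dispersion and $\Omega$ is any bounded open set;
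\item[(b)] the composite is arbitrary, for instance layered, and $\Omega$ has Lipschitz boundary.
\end{enumerate}
\end{theorem}

\subsubsection{Statement of the Corrector Theorem}
Let $Y_\e^k=\e k+\e Y$ for $k\in\mathbb{Z}^n$. On each cell $Y_\e^k\subset\Omega$ let $M_\e h$ be the mean of $h$ over that cell, and let $M_\e h=0$ elsewhere. If $h\in L^r(\Omega)$ and $1\le r<\infty$, then $M_\e h\to h$ in $L^r(\Omega)$, since this is clear for continuous $h$ of compact support and $M_\e$ is a contraction. The corrector is
\[
P_\e(x)=P\big(x/\e,\,M_\e(\nabla u)(x)\big).
\]

\begin{theorem}[Corrector Theorem]\label{cor}
In cases {\rm(a)} and {\rm(b)}, and more generally whenever $E_\e\to E$, we have $u_\e\rightharpoonup u$ in $W_0^{1,p_1}(\Omega)$ and
\begin{equation}\label{strong}
\lim_{\e\to0}\int_\Omega\chi_i^\e\,|\nabla u_\e-P_\e|^{p_i}\,dx=0,\qquad i=1,2.
\end{equation}
\end{theorem}

\begin{remark}
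In \cite{JL} no regularity of $\Omega$ is stated, and $E_\e\to E$ is taken from \cite{JKO}. Theorem~\ref{cor} gives \cite[Theorem~2.6]{JL} from that same input, in every bounded open set. Nothing more is possible: Section~\ref{sharp} shows that \eqref{strong} implies $E_\e\to E$, and that both can fail for layers when $\Omega$ is irregular.
\end{remark}

\subsubsection{Lower Bounds on the Local Fields}
The bound on field fluctuations in \cite[Theorem~2.7]{JL} follows in the same generality.

\begin{corollary}\label{fluct}
Under the hypothesis of Theorem~\ref{cor}, let $\psi\ge0$ be a Carath\'eodory function on $\Omega\times\R^n$ and let $D\subset\Omega$ be measurable. For $i=1,2$,
\[
\int_D\int_Y\psi\big(x,\chi_i(y)P(y,\nabla u(x))\big)\,dy\,dx\le\liminf_{\e\to0}\int_D\psi(x,\chi_i^\e\nabla u_\e)\,dx,
\]
with equality if $\psi(x,\chi_i^\e\nabla u_\e)$ converges weakly in $L^1(\Omega)$.
\end{corollary}

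\section{Properties of the Homogenized Lagrangian}\label{properties}

The function $\Phi(y,\cdot)$ is strictly convex. For all $\xi,\eta\in\R^n$ and $t>0$ it satisfies
\begin{gather}
c|\xi|^{p_1}-C\le\Phi(y,\xi)\le C(|\xi|^{p_1}+|\xi|^{p_2}),\label{growth}\\
\Phi(y,\xi+\eta)\le(1+t)\Phi(y,\xi)+C_t\Phi(y,\eta),\label{perturb}\\
\Phi\Big(y,\frac{\xi-\eta}2\Big)\le\frac12\Phi(y,\xi)+\frac12\Phi(y,\eta)-\Phi\Big(y,\frac{\xi+\eta}2\Big).\label{clarkson}
\end{gather}
The last of these is Clarkson's inequality: for $p\ge2$ the parallelogram law gives
\[
\Big|\frac{\xi-\eta}2\Big|^p+\Big|\frac{\xi+\eta}2\Big|^p\le\Big(\frac{|\xi|^2+|\eta|^2}2\Big)^{p/2}\le\frac{|\xi|^p+|\eta|^p}2 .
\]

By \eqref{growth}, a sequence on which $I$ is bounded has a subsequence converging weakly in $L^{p_1}(Y;\R^n)$. Moreover $I$ is weakly lower semicontinuous and $\xi+\G$ is weakly closed in $L^1$. It follows that \eqref{cell} has a minimizer, unique by strict convexity, and that
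\begin{equation}\label{lsc}
\operatorname{dist}_{L^1(Y)}(F_\e,\xi+\G)\to0\quad\Longrightarrow\quad\liminf_{\e\to0}I(F_\e)\ge\hP(\xi).
\end{equation}

Using linear combinations of cell fields as competitors in \eqref{cell}, we see that $\hP$ is strictly convex and satisfies \eqref{perturb}. It also satisfies \eqref{growth}, by Jensen's inequality for the lower bound and the competitor $F=\xi$ for the upper bound. In particular $\hP$ is continuous, and the direct method gives unique minimizers $u_\e$ and $u$. The differentiable function $\eta\mapsto I(P(\cdot,\xi)+\eta)$ touches the convex function $\hP(\xi+\eta)$ from above at $\eta=0$, so $\nabla\hP=b$. Since $\hP\ge0=\hP(0)$, Jensen's inequality on each cell gives
\begin{equation}\label{jensen}
\int_\Omega\hP(M_\e h)\,dx\le\int_\Omega\hP(h)\,dx,\qquad h\in L^1(\Omega;\R^n).
\end{equation}

The two special geometries have different growth:
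\begin{align}
|\xi|^{p_2}&\le C\hP(\xi)&&\text{for dispersions with }n\ge2,\label{disp}\\
\hP(\xi)&\le C(|\xi|^{p_1}+|\xi'|^{p_2})&&\text{for layers.}\label{lay}
\end{align}
For \eqref{disp}, fix $j$ and $l\ne j$. A thin slab $T=\{y\in Y:y_l<a\}$ lies in material two, and $\int_T\partial_j\upsilon_\xi=0$ by periodicity. Hence $|T||\xi_j|\le\int_T|P(y,\xi)|\,dy\le C\hP(\xi)^{1/p_2}$. For \eqref{lay}, use the competitor $(\xi',\xi_n\chi_1/\theta_1)$.

\begin{remark}\label{gap}
When $p_1<p_2$, \eqref{lay} rules out the lower bound of order $|\xi|^{p_2}$ stated for layers in \cite[Theorem~4.1]{JL}, from which $u\in W_0^{1,p_2}(\Omega)$ is deduced there. The dual test field of \cite[Lemma~4.3]{JL} would need to have mean zero, and in general it does not.
\end{remark}

\section{Two Lemmas on the Energy}\label{lemmas}

The first lemma says that the usual lower bound survives when a different periodic gradient is added in each cell.

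\begin{lemma}\label{lower}
Let $Z_\e=\nabla v_\e+G_\e+R_\e\in L^1(\Omega;\R^n)$, where $v_\e\rightharpoonup v$ in $W_0^{1,p_1}(\Omega)$, $R_\e\to0$ in $L^1$, and $y\mapsto G_\e(\e k+\e y)$ belongs to $\G$ for each $k\in\mathbb{Z}^n$. Then
\[
\liminf_{\e\to0}\int_\Omega\Phi_\e(Z_\e)\,dx\ge\int_\Omega\hP(\nabla v)\,dx .
\]
\end{lemma}

\begin{proof}
Consider the Riemann sums $S_\e h(y)=\e^n\sum_kh(\e k+\e y)$. The map $S_\e$ is a contraction from $L^1(\R^n)$ to $L^1(Y)$, so by density $S_\e h\to\int h$ in $L^1(Y)$. If $h\in W^{1,1}(\R^n)$ has compact support, then $S_\e h$ is periodic and $S_\e\nabla h=\e^{-1}\nabla S_\e h\in\G$.

Fix $\phi\in C_0^\infty(\R^n)$ with $\phi\ge0$ and $\int\phi=1$, and let $\phi_\e$ equal the mean of $\phi$ on each cell $Y_\e^k$. Then $F_\e=S_\e(\phi_\e Z_\e)$ is a convex combination of the fields $Z_\e(\e k+\e\,\cdot)$, with weights $\int_{Y_\e^k}\phi$. Therefore
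\[
I(F_\e)\le\int\phi_\e\,\Phi_\e(Z_\e)\,dx .
\]
Next write
\[
\phi_\e Z_\e=\big[\nabla(\phi v_\e)+\phi_\e G_\e\big]-v\nabla\phi+\big[(\phi_\e-\phi)\nabla v_\e+(v-v_\e)\nabla\phi+\phi_\e R_\e\big].
\]
The operator $S_\e$ sends the first bracket into $\G$. The second bracket tends to zero in $L^1$, because $\phi_\e\to\phi$ uniformly and $v_\e\to v$ in $L^1$ by Rellich's theorem. Finally $S_\e(-v\nabla\phi)\to-\int v\nabla\phi=\int\phi\nabla v$. So \eqref{lsc} applies to $F_\e$ and gives
\[
\hP\Big(\int\phi\nabla v\,dx\Big)\le\liminf_{\e\to0}\int\phi_\e\,\Phi_\e(Z_\e)\,dx .
\]
Take $\phi(x)=\rho_\delta(z-x)$, with $\rho_\delta$ a standard mollifier, and integrate in $z$. Since $\int\phi_\e(x)\,dz=1$ for each $x$, Fatou's lemma yields
\[
\int\hP(\rho_\delta*\nabla v)\,dz\le\liminf_{\e\to0}\int_\Omega\Phi_\e(Z_\e)\,dx .
\]
Let $\delta\to0$ and use Fatou's lemma again.
\end{proof}

The second lemma is needed only for Theorem~\ref{hom}.

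\begin{lemma}\label{upper}
If $v\in W_0^{1,p_1}(\Omega)$ and $\nabla v\in L^{p_2}(\Omega;\R^n)$, then $\limsup_{\e\to0}E_\e\le J(v)$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. Let $Q_j$ be the cells $Y_\delta^k$ contained in $\Omega$, and let $\xi_j$ be the mean of $\nabla v$ on $Q_j$. Choose $\phi_j\in C_0^\infty(Q_j)$ with $0\le\phi_j\le1$ and $\|M_\delta\nabla v-\sum_j\phi_j\xi_j\|_{L^{p_2}}\le\delta$. Then $R_\delta=\nabla v-\sum_j\phi_j\xi_j$ tends to zero in $L^{p_2}$ as $\delta\to0$. Truncating $\upsilon_{\xi_j}$ at height $N$ raises the cell energy by at most $\int_{\{|\upsilon_{\xi_j}|\ge N\}}\Phi(y,\xi_j)\,dy$. So there are bounded periodic functions $w_j$ with $I(\xi_j+\nabla w_j)\le\hP(\xi_j)+\delta$.

The functions $v_\e=v+\e\sum_j\phi_jw_j(x/\e)$ converge weakly to $v$ in $W_0^{1,p_1}(\Omega)$, and
\[
\nabla v_\e=\sum_j\phi_j\big(\xi_j+\nabla w_j(x/\e)\big)+R_\delta+O(\e)
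\]
uniformly in $x$. The energy of the sum is at most $\sum_j\int_{Q_j}\Phi(x/\e,\xi_j+\nabla w_j(x/\e))\,dx$. By periodicity this tends to $\sum_j|Q_j|I(\xi_j+\nabla w_j)$, which is at most $\int_\Omega\hP(\nabla v)+\delta|\Omega|$ by \eqref{jensen}. As $E_\e\le J_\e(v_\e)$, \eqref{perturb} and \eqref{growth} give
\[
\limsup_{\e\to0}E_\e\le(1+t)\Big(\int_\Omega\hP(\nabla v)+\delta|\Omega|\Big)+C_t\int_\Omega\big(|R_\delta|^{p_1}+|R_\delta|^{p_2}\big)-\langle f,v\rangle .
\]
Let $\delta\to0$ and then $t\to0$.
\end{proof}

\section{Proof of Main Results}\label{proofs}

Since $E_\e\le J_\e(0)=0$, \eqref{growth} shows that $u_\e$ is bounded in $W_0^{1,p_1}(\Omega)$. If $u_\e\rightharpoonup v$ along a sequence, then Lemma~\ref{lower} with $G_\e=R_\e=0$ gives, along that sequence,
\begin{equation}\label{liminf}
E\le J(v)\le\liminf E_\e .
\end{equation}

\subsection{Proof of the Corrector Theorem}
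Assume $E_\e\to E$. By \eqref{liminf} every weak limit point of $u_\e$ minimizes $J$, so $u_\e\rightharpoonup u$. Put $H=\int_\Omega\hP(\nabla u)\,dx$, which is finite. For the gradient we have
\[
\int_\Omega\Phi_\e(\nabla u_\e)\,dx=E_\e+\langle f,u_\e\rangle\longrightarrow E+\langle f,u\rangle=H .
\]
For the corrector, a change of variables in each cell and \eqref{jensen} give
\begin{equation}\label{Penergy}
\int_\Omega\Phi_\e(P_\e)\,dx=\int_\Omega\hP(M_\e\nabla u)\,dx\le H .
\end{equation}
The midpoint
\[
Z_\e=\frac{\nabla u_\e+P_\e}2=\nabla\frac{u_\e+u}2+\frac{P_\e-M_\e\nabla u}2+\frac{M_\e\nabla u-\nabla u}2
\]
has the form required by Lemma~\ref{lower}, with $v=u$. Hence $\liminf_{\e\to0}\int_\Omega\Phi_\e(Z_\e)\,dx\ge H$. Integrating \eqref{clarkson}, we obtain
\[
\limsup_{\e\to0}\int_\Omega\Phi_\e\Big(\frac{\nabla u_\e-P_\e}2\Big)dx\le\frac H2+\frac H2-H=0,
\]
which is \eqref{strong}.\qed

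\subsection{Proof of the Homogenization Theorem}
By \eqref{liminf} it suffices to show that $\limsup E_\e\le J(u)$.

(a) If $n\ge2$, then $\nabla u\in L^{p_2}$ by \eqref{disp}, and Lemma~\ref{upper} applies to $u$. If $n=1$, the competitor $\xi\chi_1/\theta_1$ gives $\hP(\xi)\le C|\xi|^{p_1}$. Then $J$ is continuous on $W_0^{1,p_1}(\Omega)$, and we apply Lemma~\ref{upper} to smooth approximations of $u$.

(b) The truncations $v$ of $u$ converge to $u$ in $W_0^{1,p_1}(\Omega)$ and satisfy $\hP(\nabla v)\le\hP(\nabla u)$. So it is enough to prove $\limsup E_\e\le J(v)$ for bounded $v$ with $J(v)<\infty$. Take finitely many nonnegative $\zeta_j\in C_0^\infty(\R^n)$ with sum one on $\overline\Omega$, each supported in $\Omega$ or in a boundary chart. For each $j$ take a nonnegative mollifier $\rho^j$, which for a boundary chart is supported in the open inward cone of that chart. For small $\delta$ the function $\rho^j_\delta*v$ vanishes near $\operatorname{supp}\zeta_j\setminus\Omega$. Thus
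\[
v_\delta=\sum_j\zeta_j\,(\rho^j_\delta*v)\in C_0^\infty(\Omega),
\]
and $v_\delta\to v$ in $W_0^{1,p_1}(\Omega)$. On $\Omega$,
\[
\nabla v_\delta=\sum_j\zeta_j\,(\rho^j_\delta*\nabla v)+\sum_j(\rho^j_\delta*v-v)\nabla\zeta_j .
\]
The second sum tends to zero in $L^{p_2}$ because $v$ is bounded. By Jensen's inequality, $\hP$ of the first sum is at most $\sum_j\zeta_j\,\rho^j_\delta*\hP(\nabla v)$, which tends to $\hP(\nabla v)$ in $L^1(\Omega)$. Now \eqref{perturb} and \eqref{growth} for $\hP$ give $\limsup_{\delta\to0}J(v_\delta)\le J(v)$, and Lemma~\ref{upper} applies to each $v_\delta$.\qed

\subsection{Proof of the Lower Bound on the Local Fields}
Integrating \eqref{clarkson} over $Y$ gives
\[
I\Big(\frac{P(\cdot,\xi)-P(\cdot,\eta)}2\Big)\le\frac12\hP(\xi)+\frac12\hP(\eta)-\hP\Big(\frac{\xi+\eta}2\Big),
\]
so $\xi\mapsto P(\cdot,\xi)$ is continuous into $L^{p_1}(Y;\R^n)$. The unfolding map $\tau_\e(x,y)=\e\lfloor x/\e\rfloor+\e y$ of \cite{CDG} carries Lebesgue measure on $\R^n\times Y$ to Lebesgue measure on $\R^n$, and $P_\e\circ\tau_\e=P(y,M_\e\nabla u(x))$. With \eqref{strong} it follows that $\nabla u_\e\circ\tau_\e\to P(y,\nabla u(x))$ in measure.

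Set $\psi=0$ for $x\notin D$, and regard $x\mapsto\psi(x,\cdot)$ as a measurable map into the separable metric space $C(\R^n)$. Since $|\tau_\e(x,y)-x|\le\sqrt n\,\e$, Lusin's theorem shows that $\psi(\tau_\e,\cdot)\to\psi(x,\cdot)$ in measure. Therefore
\[
\psi\big(\tau_\e,\chi_i(y)\,\nabla u_\e\circ\tau_\e\big)\longrightarrow\psi\big(x,\chi_i(y)P(y,\nabla u(x))\big)\quad\text{in measure.}
\]
Fatou's lemma gives the inequality in Corollary~\ref{fluct}. A weakly convergent sequence in $L^1$ is equiintegrable, and stays so after composition with $\tau_\e$. In that case Vitali's theorem gives equality.\qed

\section{Necessity of the Hypothesis}\label{sharp}

\begin{proposition}\label{converse}
If \eqref{strong} holds, then $u_\e\rightharpoonup u$ and $E_\e\to E$.
\end{proposition}

\begin{proof}
Since $M_\e P_\e=M_\e\nabla u$, \eqref{strong} gives $M_\e(\nabla u_\e-\nabla u)\to0$ in $L^{p_1}$. The operator $M_\e$ is symmetric, so testing with smooth fields shows that $u_\e\rightharpoonup u$. Then \eqref{perturb}, \eqref{Penergy} and \eqref{strong} give $\limsup E_\e\le E$, and \eqref{liminf} gives the reverse bound.
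\end{proof}

\begin{proposition}
Let the composite be layered, with $n=3$, $p_1=2$ and $p_2=7/2$. There are a bounded open set $\Omega$ and a load $f\in W^{-1,2}(\Omega)$ for which \eqref{strong} fails.
\end{proposition}

\begin{proof}
Let $Q=(-1,1)^3$ and $\ell=\{x\in\overline Q:x'=0\}$. Fix $\bar u\in C_0^\infty(Q)$ equal to one near the origin and put $f=-\operatorname{div}b(\nabla\bar u)$. Then $\bar u$ is the minimizer of $J$ on $W_0^{1,2}(Q)$.

Let $\zeta\in C_0^\infty(\R^3)$ be nonnegative and equal to one near the origin. By scaling, $\zeta(x'/r,x_3/r^{7/4})$ tends to zero as $r\to0$ in the norm $\|h\|_{W^{1,2}}+\|\nabla_{x'}h\|_{L^{7/2}}$. Sum translates of such functions centered at a dense sequence of points $a_j\in\ell$, with rapidly decreasing $r$, and truncate at height one. This gives functions $0\le\eta_m\le1$ of norm at most $1/m$. Each $\eta_m$ equals one near closed balls $B_{m,j}$ centered at the $a_j$, whose radii we take to tend to zero as $j\to\infty$. The set $\Omega_m=Q\setminus(\ell\cup\bigcup_jB_{m,j})$ is open. A segment in $\R^3$ has zero $W^{1,2}$ capacity, so $\bar u(1-\eta_m)\in W_0^{1,2}(\Omega_m)$. By \eqref{lay} and \eqref{perturb}, $\limsup_mJ(\bar u(1-\eta_m))\le J(\bar u)$. Hence the homogenized solutions $u^m$ in $\Omega_m$ form a minimizing sequence for $J$ on $W_0^{1,2}(Q)$, and $u^m\to\bar u$ in $L^1$.

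The solutions $u_\e$ in $\Omega_m$ have energy bounded independently of $\e$ and $m$. Since $7/2>3$, they are continuous inside each layer of material two. They vanish on the balls, and hence on the part of $\ell$ inside these layers. Let $T_r=\{x\in Q:|x'|<r\}$. Morrey's inequality on horizontal discs gives $\int_{T_r}\chi_2^\e|u_\e|^{7/2}\le Cr^{7/2}$, and H\"older's inequality then gives
\[
\int_{T_r}\chi_2^\e|u_\e|\,dx\le Cr^{17/7},
\]
with $C$ independent of $\e$, $m$ and $r$. If \eqref{strong} held in every $\Omega_m$, then $u_\e\to u^m$ in $L^1$ by Proposition~\ref{converse}. Letting $\e\to0$ and then $m\to\infty$ would give $\theta_2\int_{T_r}|\bar u|\le Cr^{17/7}$. This is false for small $r$, since $\int_{T_r}|\bar u|\ge cr^2$.
\end{proof}

\section{Summary}

For a periodic mixture of two power-law materials with $2\le p_1\le p_2$, the corrector approximates the gradient strongly in each phase exactly when the minimum energies converge. This holds for dispersions in every bounded open set, and for all microstructures in Lipschitz domains. Once the energies converge, the proof consists of Lemma~\ref{lower} and the inequalities of Jensen and Clarkson. It uses the variational structure of the power law, so it does not replace \cite{DD} for monotone operators that have no potential.

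\end{document}
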